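\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{assump}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\varphi}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\metric}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Horospherical $p$-Minkowski type problems]{A short existence proof for the horospherical $p$-Minkowski and $p$-Christoffel-Minkowski problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Xu found even solutions to the horospherical $p$-Minkowski problem for all real $p$, and to the horospherical $p$-Christoffel-Minkowski problem for $p\geq -n$ under a convexity assumption on the data. We give one short proof of both theorems. It uses no curvature flow, no constant rank theorem and no earlier classification of isotropic solutions. The shifted principal radii are bounded from above and from below by two computations at a maximum point. The first of them also shows that the starting equation of our homotopy has only one even solution. As a by-product, the normalizing constant in the horospherical $p$-Minkowski problem can be removed for every $p<n$.
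\end{abstract}

\maketitle

\section{Introduction}

\subsection{An overview of the problems}

Let $\sigma$ and $D$ be the metric and the connection of the unit sphere $\Sn$. For a positive function $\g$ on $\Sn$, put
\begin{equation}\label{def-A}
A[\g]=D^2\g+(\g-\psi)\sigma,\qquad \text{where}\quad \psi=\frac{|D\g|^2+\g^2+1}{2\g}.
\end{equation}
We say that $\g$ is \emph{uniformly h-convex} if $A[\g]>0$. For smooth $\g$, this means that $\log\g$ is the horospherical support function of a bounded domain in $\mathbb{H}^{n+1}$ whose boundary has principal curvatures greater than $1$, see \cite{ACW21}. The eigenvalues of $\g A[\g]$ are the \emph{shifted principal radii} of this boundary.

In their Brunn-Minkowski theory in hyperbolic space, Li and Xu \cite{LX22} were led to the equation
\begin{equation}\label{eq-main}
\g^{-p-k}\,p_{n-k}(A[\g])=\gamma f\qquad\text{on }\Sn .
\end{equation}
Here $0\le k\le n-1$, $p_m=\binom{n}{m}^{-1}\sigma_m$ is the normalized elementary symmetric function of the eigenvalues, $f$ is a given positive function, and $\gamma>0$ is a constant. The case $k=0$ is the \emph{horospherical $p$-Minkowski problem}, and the case $k\geq1$ is the \emph{horospherical $p$-Christoffel-Minkowski problem}. Throughout, we write
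\begin{equation*}
m=n-k,\qquad q=\frac{n+p}{n-k},\qquad h=f^{-\frac1m}.
\end{equation*}
In this notation, \cite[Assumption 7.1]{LX22} reads as follows.

\begin{assump}\label{assump}
One of the following holds on $\Sn$, where $\eta=h^{1/q}$ in the last two cases.
\begin{enumerate}
\item $q=0$ and $h$ is constant.
\item $0<q\le\frac12$ and $D^2h-(3-2q)|Dh|\sigma+q^2h\sigma\ge0$.
\item $\frac12<q<1$ and $D^2h-\frac{(3-2q)^2}{2q(2q-1)}\frac{|Dh|^2}{h}\sigma+\frac q2h\sigma\ge0$.
\item $1\le q\le2$ and $D^2\eta-\frac{|D\eta|^2}{2\eta}\sigma+\frac12\eta\sigma\ge0$.
\item $q>2$ and $D^2\eta-\frac{|D\eta|^2}{2\eta}\sigma+\frac1q\eta\sigma\ge0$.
\end{enumerate}
\end{assump}

\subsection{Main results}

Our purpose is to give a simpler proof of the two existence theorems of Li and Xu \cite[Theorems 7.2 and 7.3]{LX22}.

\begin{thm}[Horospherical $p$-Minkowski problem]\label{thm-M}
Let $n\ge1$, $k=0$ and $p\in\mathbb{R}$. If $f$ is smooth, positive and even, then for some $\gamma>0$ equation \eqref{eq-main} has a smooth, even, uniformly h-convex solution.
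\end{thm}

\begin{thm}[Horospherical $p$-Christoffel-Minkowski problem]\label{thm-CM}
Let $n\ge2$, $1\le k\le n-1$ and $p\ge-n$. If $f$ is smooth, positive and even and satisfies Assumption \ref{assump}, then for some $\gamma>0$ equation \eqref{eq-main} has a smooth, even, uniformly h-convex solution.
\end{thm}

Both are contained in either part of the next statement.

\begin{thm}\label{thm-main}
Let $n,k,p,f$ be as in Theorem \ref{thm-M} or Theorem \ref{thm-CM}. Fix $a>1$ and set
\begin{equation*}
\gamma_a=\frac{a^{-n-p}}{\max f}\left(\frac{a^2-1}{2}\right)^{n-k}.
\end{equation*}
\begin{enumerate}
\item For every $\gamma\in(0,\gamma_a)$, equation \eqref{eq-main} has a smooth, even, uniformly h-convex solution with $\min\g<a$.
\item For some $\gamma\geq\gamma_a$, it has such a solution with $\min\g=a$.
\end{enumerate}
\end{thm}

Part (2) gives solutions of every size. The size is measured here by the inradius $\log\min\g$, whereas the flow in \cite{LX22} fixes a modified quermassintegral. If $p<n-2k$, then $\gamma_a\to\infty$ as $a\to\infty$, so part (1) allows $\gamma=1$. For $p\ge-n$, and for $p\geq-7$ when $n=1$, part (1) is covered by \cite{HLX24}. For the remaining values of $p$ it appears to be new.

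\subsection{Earlier proofs and the present one}

The proof in \cite{LX22} runs a curvature flow with a global term. It needs a monotone functional, a pinching estimate from a tensor maximum principle, and two-sided bounds for the curvature function.

Elliptic proofs based on degree theory were later given by Chen \cite{Che23,Che24} in special cases, and by Luo and Wei \cite{LW24} and Hu, Li and Xu \cite{HLX24}. They have two substantial ingredients. For $k\ge1$, convexity is preserved by a full rank theorem, proved with the deformation lemma of \cite{GM03} or the viscosity method of \cite{BIS23}. Also, the degree is computed from the classification of the solutions with constant $f$, and for this reason those proofs do not reach all $p$. Recently Liu, Xu and Zhou \cite{LXZ26} proved a general constant rank theorem for $A[\g]$, using the fact that $\g^{-1}A[\g]$ is a Codazzi tensor for the metric $\g^{-2}\sigma$.

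We use degree theory too, and we work with the same Codazzi tensor, but we need neither of the two ingredients.
\begin{itemize}
\item The sectional curvature of $\g^{-2}\sigma$ grows with the shifted radii. This produces a strictly negative term at the point where a radius is smallest. So a computation at that one point gives a positive lower bound, even though Assumption \ref{assump} is not a strict inequality.
\item We deform the \emph{reciprocal} of the curvature function linearly to a constant. The required convexity condition is linear in this reciprocal, so it survives the deformation. The starting equation is of the same form for all $p$, and the upper bound for the radii shows at once that its only even solution is constant.
\end{itemize}

Several steps are borrowed. Lemma \ref{lem-codazzi} is \cite[Lemma 2.1]{LXZ26}, and for $n\geq3$ it reflects the relation between $A[\g]$ and the Schouten tensor found in \cite{EGM09}. Applying the maximum principle to the inverse of the matrix of radii, together with inverse concavity, is a known device for Euclidean flows \cite{Urb91,Iva19,BIS20}. The bounds in Lemma \ref{lem-C1} and the elementary inequalities in Lemma \ref{lem-H} go back to \cite[Lemmas 7.2, 7.3 and 7.6]{LX22}. All of these steps are proved below. Apart from textbook Riemannian geometry, we quote only the concavity of $(p_l/p_j)^{1/(l-j)}$, the Evans-Krylov and Schauder estimates, and the degree of Y.\,Y. Li.

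\subsection{Organization of the paper}

Section \ref{sec-pre} contains the facts on symmetric functions and the commutation formula. The a priori estimates are derived in Section \ref{sec-est}, and Theorem \ref{thm-main} is proved in Section \ref{sec-exist}.

\section{Preliminaries}\label{sec-pre}

\subsection{Symmetric functions}

For $\lambda$ in the positive cone of $\mathbb{R}^n$, write $\kappa_i=1/\lambda_i$ and
\begin{equation*}
F(\lambda)=p_m(\lambda)^{\frac1m},\qquad F_*(\kappa)=\frac1{F(\lambda)}=\left(\frac{p_n(\kappa)}{p_{n-m}(\kappa)}\right)^{\frac1m}.
\end{equation*}
Both functions are strictly increasing in each variable, homogeneous of degree one, and equal to $1$ at $(1,\dots,1)$. Both are concave, also when regarded as functions of a positive definite matrix, see \cite{And07}. Denote their partial derivatives by $\dot F^i$ and $\dot F_*^i$. Euler's identity and the tangent plane inequality, evaluated at $(1,\dots,1)$, give
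\begin{equation}\label{F-facts}
\sum_i\dot F^i\lambda_i=F,\qquad \sum_i\dot F^i\ge1,\qquad
\sum_i\dot F_*^i\kappa_i=F_*,\qquad \sum_i\dot F_*^i\ge1 .
\end{equation}
By the chain rule,
\begin{equation}\label{F-star}
\sum_i\dot F_*^i\kappa_i^2=F^{-2}\sum_i\dot F^i=F^{-m-1}p_{m-1}(\lambda).
\end{equation}

\subsection{The horospherical metric}

Given a smooth positive function $\g=e^u$, define
\begin{equation}\label{def-B}
g=\g^{-2}\sigma,\qquad
B=\g^{-1}A[\g]=D^2u+du\otimes du+\tfrac12\left(1-\g^{-2}-|Du|^2\right)\sigma .
\end{equation}
The eigenvalues $\lambda_1,\dots,\lambda_n$ of $B$ with respect to $g$ are those of $\g A[\g]$ with respect to $\sigma$. The Levi-Civita connection of $g$ is
\begin{equation}\label{connection}
\nabla_XY=D_XY-X(u)Y-Y(u)X+\metric{X}{Y}Du .
\end{equation}
The symbols $|\cdot|$ and $\metric{\cdot}{\cdot}$ always refer to $\sigma$. Indices after a comma denote $\nabla$-derivatives in a $g$-orthonormal frame.

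\begin{lem}\label{lem-codazzi}
The tensor $\nabla B$ is totally symmetric. In a $g$-orthonormal basis that diagonalizes $B$ at a point,
\begin{equation}\label{commute}
B_{11,ii}-B_{ii,11}=(\lambda_1-\lambda_i)(1+\lambda_1+\lambda_i).
\end{equation}
\end{lem}

\begin{proof}
We first compute in a $\sigma$-orthonormal frame. Differentiating $\psi$ in \eqref{def-A} gives
\begin{equation}\label{Dpsi}
\psi_i=\sum_jA_{ij}u_j .
\end{equation}
Let $W=D^2\g+\g\sigma=A+\psi\sigma$. By \eqref{connection} and \eqref{Dpsi},
\begin{equation*}
\g\nabla_lB_{ij}=D_lW_{ij}+\left(u_lA_{ij}+u_iA_{jl}+u_jA_{li}\right)-\left(\psi_l\delta_{ij}+\psi_i\delta_{jl}+\psi_j\delta_{li}\right).
\end{equation*}
On the unit sphere $DW$ is totally symmetric, hence so is $\nabla B$.

Let $i\neq1$. The formula for the curvature of a conformal metric \cite[Theorem 1.159]{Bes87} and \eqref{def-B} show that the plane of the first and the $i$-th eigenvectors has $g$-sectional curvature
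\begin{equation*}
\g^2\left(1+u_{11}+u_{ii}+u_1^2+u_i^2-|Du|^2\right)=1+\lambda_1+\lambda_i .
\end{equation*}
The symmetry of $\nabla B$ gives $B_{11,ii}-B_{ii,11}=B_{1i,1i}-B_{1i,i1}$. By the Ricci identity, this equals the above sectional curvature times $\lambda_1-\lambda_i$.
\end{proof}

We will use the following form of the maximum principle. Let $T$ be a smooth symmetric $2$-tensor, and suppose that $T(e,e)$ attains its maximum over all $g$-unit tangent vectors at $e_1$. Then $e_1$ is an eigenvector of $T$, and
\begin{equation}\label{max}
T_{11,ii}\le0\qquad\text{for all }i .
\end{equation}
To see this, transport $e_1$ parallelly along the $g$-geodesic in the direction $e_i$.

\section{A priori estimates}\label{sec-est}

From now on $n,k,p,f$ and $a$ are as in Theorem \ref{thm-main}, and $\alpha\in(0,1)$ is fixed. For $\gamma>0$ and $t\in[0,1]$, consider the equation
\begin{equation}\label{eq-t}
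F(\lambda)=\frac1\Theta,\qquad\text{where}\quad
\Theta=\gamma^{-\frac1m}\left((1-t)\,a^{-q}\min h+t\,h\g^{-q}\right).
\end{equation}
Since $p_m(\lambda)=\g^mp_m(A[\g])$ and $mq=n+p$, the case $t=1$ is \eqref{eq-main}. By a \emph{solution} we mean an even, uniformly h-convex function $\g\in C^{4,\alpha}(\Sn)$ that satisfies \eqref{eq-t}. The equation is elliptic at such a function, so solutions are smooth by Schauder theory.

\begin{prop}\label{prop-est}
Let $0<\gamma_1<\gamma_2$. There is a constant $C_0$ such that every solution with $\gamma\in[\gamma_1,\gamma_2]$, $t\in[0,1]$ and $\min\g\le a$ satisfies
\begin{equation*}
\g>1,\qquad A[\g]>C_0^{-1}\sigma,\qquad \|\g\|_{C^{4,\alpha}}<C_0 .
\end{equation*}
\end{prop}

In this section $\g$ is a solution as in Proposition \ref{prop-est}, and $C$ denotes positive constants depending only on $n,k,p,f,a,\gamma_1,\gamma_2$.

\subsection{$C^0$ and $C^1$ estimates}

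\begin{lem}\label{lem-C1}
We have $\g>1$ and $|Du|<1$. Consequently $\g\le e^{\pi}a$ and $C^{-1}\le\Theta\le C$.
\end{lem}

\begin{proof}
Let $y(s)$ be the restriction of $\g$ to a unit speed great circle, and let $\rho=\sqrt y$. Evenness gives $y(\pi)=y(0)$, and $A[\g]>0$ gives
\begin{equation*}
y''+y>\frac{y'^2+y^2+1}{2y}.
\end{equation*}
It follows that $y''+y>1$ and $\rho''+\frac14\rho=\frac1{2\rho}\big(y''+y-\frac{y'^2+y^2}{2y}\big)>0$. Integrating by parts, we find
\begin{equation*}
2y(0)=\int_0^\pi(y''+y)\sin s\,ds>2,\qquad
\tfrac12\rho(0)-\rho'(0)=\int_0^\pi\left(\rho''+\tfrac14\rho\right)\cos\tfrac s2\,ds>0 .
\end{equation*}
Thus $y(0)>1$ and $y'(0)<y(0)$. Since the initial point and direction are arbitrary, the lemma follows.
\end{proof}

\subsection{Upper bound for the shifted principal radii}

\begin{lem}\label{lem-upper}
We have $\lambda_i\le C$ for all $i$.
\end{lem}

\begin{proof}
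Let $B(e,e)$ attain its maximum $\lambda_1$ over the $g$-unit vectors at $e_1$, and complete $e_1$ to a $g$-orthonormal eigenbasis. Differentiate \eqref{eq-t} twice in the direction $e_1$. The concavity of $F$, together with \eqref{commute} and \eqref{max}, yields
\begin{equation*}
(\Theta^{-1})_{,11}\le\sum_i\dot F^iB_{ii,11}\le-\sum_i\dot F^i(\lambda_1-\lambda_i)(1+\lambda_1+\lambda_i).
\end{equation*}
Since $0<\lambda_i\le\lambda_1$, we deduce from \eqref{F-facts} that
\begin{equation}\label{upper}
(1+\lambda_1)\left(\lambda_1-\Theta^{-1}\right)\le-(\Theta^{-1})_{,11}.
\end{equation}
Now $\Theta^{-1}$ is a smooth function of the point and of $\g$, and $|D^2\g|\le C(1+\lambda_1)$ by \eqref{def-A} and Lemma \ref{lem-C1}. So the right-hand side of \eqref{upper} is at most $C(1+\lambda_1)$, and $\lambda_1\le C$.
\end{proof}

\begin{cor}\label{cor-unique}
If $t=0$, then $\g$ is constant.
\end{cor}

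\begin{proof}
In this case $b=\Theta^{-1}$ is constant, and \eqref{upper} shows that $\lambda_i\le b$ everywhere. As $F$ is strictly increasing and $F(\lambda)=b$, all $\lambda_i$ equal $b$. That is, $A[\g]=b\g^{-1}\sigma$. By \eqref{Dpsi}, $c=\psi+b\g^{-1}$ is constant, and \eqref{def-A} becomes $D^2\g+\g\sigma=c\sigma$. Hence $(\Delta+n)(\g-c)=0$. The kernel of $\Delta+n$ consists of linear functions, which are odd, so $\g=c$.
\end{proof}

\subsection{Lower bound for the shifted principal radii}

Assumption \ref{assump} enters only through the next lemma.

\begin{lem}\label{lem-H}
If $k\ge1$, then $\nabla^2\Theta+\Theta(g+qB)\ge0$.
\end{lem}

\begin{proof}
The inequality is linear in $\Theta$. It holds for positive constants because $q\ge0$. So it suffices to prove it for $H=h\g^{-q}$ in place of $\Theta$.

Let $\ell=\log h$, let $e$ be a $\sigma$-unit vector, and let the subscript $e$ denote $D$-derivatives in this direction. By \eqref{connection},
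\begin{equation*}
H^{-1}\nabla^2H(e,e)=\ell_{ee}-qu_{ee}+(\ell_e-qu_e)^2+2u_e(\ell_e-qu_e)-\metric{Du}{D\ell-qDu}.
\end{equation*}
We add $g(e,e)+qB(e,e)$ and use \eqref{def-B}. The terms $u_{ee}$ cancel, and we must show that
\begin{equation*}
Q:=\frac{h_{ee}}h+(q-1)\left(qu_e^2-2\ell_eu_e\right)+\frac q2|Du|^2-\metric{D\ell}{Du}+\frac q2+\left(1-\frac q2\right)\g^{-2}
\end{equation*}
is nonnegative.

\textbf{Case 1.} $0\le q<1$. With $s=|Du|$, we have
\begin{equation*}
Q\ge\frac{h_{ee}}h-(3-2q)|D\ell|\,s+q\left(q-\tfrac12\right)s^2+\frac q2 .
\end{equation*}
If $q\le\frac12$, the right-hand side is nonincreasing in $s$, and $s<1$ by Lemma \ref{lem-C1}. Its value at $s=1$ is nonnegative by (1) or (2) of Assumption \ref{assump}. If $q>\frac12$, its minimum over $s\in\mathbb{R}$ is
\begin{equation*}
\frac{h_{ee}}h-\frac{(3-2q)^2}{2q(2q-1)}|D\ell|^2+\frac q2,
\end{equation*}
which is nonnegative by (3).

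\textbf{Case 2.} $q\ge1$. Substituting $h=\eta^q$ and completing squares, we get
\begin{equation*}
Q=\frac q\eta\left(\eta_{ee}-\frac{|D\eta|^2}{2\eta}\right)+q(q-1)\left(u_e-\frac{\eta_e}\eta\right)^2+\frac q2\left|Du-\frac{D\eta}\eta\right|^2+\frac q2+\left(1-\frac q2\right)\g^{-2}.
\end{equation*}
Since $\g>1$, the last two terms add up to at least $\min\{\frac q2,1\}$. Hence $Q\ge0$ by (4) or (5).
\end{proof}

\begin{lem}\label{lem-lower}
We have $\lambda_i\ge C^{-1}$ for all $i$.
\end{lem}

\begin{proof}
If $k=0$, then $\lambda_1\cdots\lambda_n=\Theta^{-n}$, and Lemmas \ref{lem-C1} and \ref{lem-upper} give the claim.

Let $k\ge1$. Let $T$ be the inverse of $B$ with respect to $g$, so that \eqref{eq-t} reads $F_*(T)=\Theta$. Let $T(e,e)$ attain its maximum $\kappa_1=1/\lambda_1$ over the $g$-unit vectors at $e_1$, and complete $e_1$ to a $g$-orthonormal eigenbasis. Differentiating the inverse matrix twice gives
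\begin{equation*}
\lambda_i^2\,T_{ii,jj}=-B_{ii,jj}+2\sum_l\kappa_l(B_{il,j})^2 .
\end{equation*}
We apply this to $T_{ii,11}$ and to $T_{11,ii}$. The two sums agree because $\nabla B$ is totally symmetric. Therefore, by \eqref{max} and \eqref{commute},
\begin{equation*}
\lambda_i^2\,T_{ii,11}=\lambda_1^2\,T_{11,ii}+B_{11,ii}-B_{ii,11}\le\lambda_1+\lambda_1^2-\lambda_i-\lambda_i^2 .
\end{equation*}
Now differentiate $F_*(T)=\Theta$ twice in the direction $e_1$. The concavity of $F_*$ and \eqref{F-facts} yield
\begin{equation}\label{lower}
\Theta_{,11}\le\sum_i\dot F_*^i\,T_{ii,11}\le(\lambda_1+\lambda_1^2)\sum_i\dot F_*^i\kappa_i^2-\Theta-1 .
\end{equation}
On the other hand, $\Theta_{,11}+\Theta\ge-q\lambda_1\Theta$ by Lemma \ref{lem-H}. Using \eqref{F-star} and Lemmas \ref{lem-C1} and \ref{lem-upper}, we conclude that
\begin{equation*}
1\le\lambda_1\left(q\Theta+(1+\lambda_1)\Theta^{m+1}p_{m-1}(\lambda)\right)\le C\lambda_1 .\qedhere
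\end{equation*}
\end{proof}

\begin{rem}
It is the term $-1$ in \eqref{lower} that makes a full rank theorem unnecessary. It comes from the summand $\lambda_1+\lambda_i$ in the sectional curvature of $g$, and it is absent from the corresponding computation in Euclidean space.
\end{rem}

\begin{proof}[Proof of Proposition \ref{prop-est}]
By Lemmas \ref{lem-C1}, \ref{lem-upper} and \ref{lem-lower}, we have $\g>1$, $\|\g\|_{C^2}\le C$ and $C^{-1}\sigma\le A[\g]\le C\sigma$. So the equation $F(A[\g])=(\g\Theta)^{-1}$ is uniformly elliptic at $\g$, and it is concave in $D^2\g$. The Evans-Krylov estimate \cite[Theorem 17.14]{GT01} gives a uniform $C^{2,\beta}$ bound for some $\beta>0$. The Schauder estimates \cite[Chapter 6]{GT01}, applied to the differentiated equation, then bound all higher derivatives.
\end{proof}

\section{Existence of solutions}\label{sec-exist}

We use the degree constructed in \cite[Section 2]{Li89}.

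\begin{thmA}[\cite{Li89}]
Let $M$ be a closed Riemannian manifold and $\mathcal O\subset C^{4,\alpha}(M)$ a bounded open set. Let $\mathcal G_s[\g]=G(s,z,\g,D\g,D^2\g)$, $s\in[0,1]$, where $G$ is smooth. Suppose that each $\mathcal G_s$ is elliptic on $\overline{\mathcal O}$ and has no zero on $\partial\mathcal O$. Then there is an integer $\deg(\mathcal G_s,\mathcal O,0)$ that does not depend on $s$. It is $0$ if $\mathcal G_s$ has no zero in $\mathcal O$. It is $\pm1$ if $\mathcal G_s$ has exactly one zero in $\mathcal O$ and the linearization there is an isomorphism from $C^{4,\alpha}(M)$ to $C^{2,\alpha}(M)$.
\end{thmA}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We regard even functions as functions on $M=\mathbb{RP}^n$. Take any $0<\gamma_1<\gamma_a<\gamma_2$, let $C_0$ be given by Proposition \ref{prop-est}, and put
\begin{gather*}
\mathcal O=\left\{\g\in C^{4,\alpha}(M):\ \tfrac12<\min\g<a,\ \ A[\g]>C_0^{-1}\sigma,\ \ \|\g\|_{C^{4,\alpha}}<C_0\right\},\\
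\mathcal G_{\gamma,t}[\g]=F(\g A[\g])-\Theta^{-1},\qquad \gamma\in[\gamma_1,\gamma_2],\ t\in[0,1].
\end{gather*}
These operators are elliptic on $\overline{\mathcal O}$. They are smooth near the compact closure of the set of $2$-jets of functions in $\overline{\mathcal O}$, and we extend them smoothly elsewhere.

By Proposition \ref{prop-est}, a zero on $\partial\mathcal O$ must have $\min\g=a$. At a minimum point of such a solution we have $\g A[\g]\ge\frac12(a^2-1)\sigma$, and so
\begin{equation}\label{barrier}
\frac{a^2-1}2\le\Theta^{-1}\le a^q(\gamma\max f)^{\frac1m},\qquad\text{that is,}\quad\gamma\ge\gamma_a .
\end{equation}

\emph{Proof of} (1). By \eqref{barrier}, $\mathcal G_{\gamma_1,t}$ has no zero on $\partial\mathcal O$ for any $t\in[0,1]$. The only positive constant solution for $t=0$ is the number $c$ with
\begin{equation*}
\tfrac12(c^2-1)=a^q(\gamma_1\max f)^{\frac1m}.
\end{equation*}
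Since $\gamma_1<\gamma_a$, we have $1<c<a$, and so $c\in\mathcal O$ by Proposition \ref{prop-est}. By Corollary \ref{cor-unique}, it is the only zero of $\mathcal G_{\gamma_1,0}$ in $\mathcal O$. The linearization at $c$ is $\frac cn(\Delta+n)$, which is invertible on even functions. Theorem A gives
\begin{equation}\label{degree}
\deg(\mathcal G_{\gamma_1,1},\mathcal O,0)=\deg(\mathcal G_{\gamma_1,0},\mathcal O,0)=\pm1 .
\end{equation}
Hence \eqref{eq-main} with $\gamma=\gamma_1$ has a solution in $\mathcal O$. As $\gamma_1\in(0,\gamma_a)$ was arbitrary, this proves (1), and with it Theorems \ref{thm-M} and \ref{thm-CM}.

\emph{Proof of} (2). Let $\g$ be a solution with $t=1$ and $\min\g\le a$. At a maximum point of $\g$ we have $(\gamma f)^{1/m}\g^q\le\frac12(\g^2-1)$, and $1<\g\le e^\pi a$ by Lemma \ref{lem-C1}. This bounds $\gamma$ in terms of $n,k,p,f,a$. Choose $\gamma_2$ above this bound. Then $\mathcal G_{\gamma_2,1}$ has no zero in $\overline{\mathcal O}$, and its degree is $0$. In view of \eqref{degree} and Theorem A, some $\mathcal G_{\gamma,1}$ with $\gamma\in[\gamma_1,\gamma_2]$ has a zero on $\partial\mathcal O$. This zero satisfies $\min\g=a$, and $\gamma\ge\gamma_a$ by \eqref{barrier}.
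\end{proof}

\end{document}
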